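\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}\newcommand{\cS}{\mathcal S}\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}
\newcommand{\tS}{\widetilde\Sigma}\newcommand{\PW}{\mathrm{PW}}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Higher traces on filtered manifolds]
{Classification of higher traces on pseudodifferential operators on filtered manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed filtered manifold of dimension $n$ and let $A$ be the
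algebra of complete symbols of integer order in its Heisenberg calculus. We
prove that $HH_k(A)\cong H^{2n-k}(S^*M\times S^1)$, and we determine the cyclic
and periodic cyclic homology of $A$. Nothing is assumed about the depth of the
filtration or about the osculating groups. This extends the theorems of Wodzicki
and of Brylinski and Getzler to calculi whose principal symbols do not commute.
In degree zero it shows that the noncommutative residue is the only trace.

The main step identifies the Hochschild homology of the algebra of homogeneous
convolution operators on a graded nilpotent group with a Lie algebra homology.
We also show that the periodic cyclic homology of the principal symbols of
order zero is the cohomology of $S^*M$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and formulation of the result}

Let $M$ be a smooth manifold of dimension $n$ which is \emph{filtered}: there
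are subbundles $0=H^0\subset H^1\subset\dots\subset H^r=TM$ such that the
bracket of a section of $H^i$ and a section of $H^j$ lies in $H^{i+j}$. Contact
manifolds, foliations, Engel manifolds, equiregular sub--Riemannian manifolds
and regular parabolic geometries are examples. The fibres of the
\emph{osculating bundle} $\g=\bigoplus H^j/H^{j-1}$ are graded nilpotent Lie
algebras, whose isomorphism type may vary from point to point.

We write $\Psi^m$, $m\in\C$, for the operators of order $m$ in the calculus of
\textsc{van Erp} and \textsc{Yuncken} \cite{EY}. For $r=1$ these are the classical
pseudodifferential operators, and on a contact manifold they form the Heisenberg
calculus. Put $\Psi^{a+\Z}=\bigcup_{p\in\Z}\Psi^{a+p}$ and
\[
 A^m=\Psi^m/\Psi^{-\infty},\quad A^{a+\Z}=\Psi^{a+\Z}/\Psi^{-\infty},\quad
 A=A^{\Z},\quad \Sigma^m=A^m/A^{m-1}.
\]
The algebra $\Sigma=\bigoplus_{p\in\Z}\Sigma^p$ of principal symbols consists of
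homogeneous convolution operators on the osculating groups. It is commutative
only if all these groups are abelian.

For $r=1$ the traces on these algebras are well understood. If $M$ is closed and
connected and $n>1$, then by \textsc{Wodzicki} \cite{WodR} the noncommutative
residue spans the traces on $\Psi^\Z$. \textsc{Lesch} and \textsc{Neira
Jim\'enez} \cite{LN} classified the tracial functionals on operators of any
fixed order, by means of the de Rham cohomology of homogeneous forms on a cone.
The higher traces, that is, the Hochschild and cyclic classes, were determined
by \textsc{Wodzicki} \cite{WodC} and by \textsc{Brylinski} and \textsc{Getzler}
\cite{BG}. This was extended to manifolds with boundary by \textsc{Melrose} and
\textsc{Nistor} \cite{MN} and to families by \textsc{Benameur} and
\textsc{Nistor} \cite{BN}. These computations start from the
Hochschild--Kostant--Rosenberg theorem, and so they depend on the commutativity
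of $\Sigma$.

Much less is known when $\Sigma$ is not commutative. \textsc{Ponge} \cite{PonH}
constructed the residue, and proved its uniqueness, for filtrations given by a
hyperplane bundle. For contact manifolds the homology of the calculus is the
subject of work of \textsc{Epstein}, \textsc{Melrose} and \textsc{Mendoza}
reported in \cite{Mel}, and we claim no priority in that case.
\textsc{Gorokhovsky} and \textsc{van Erp} \cite{GE} constructed cyclic cocycles on
$\Sigma^0$, again for contact manifolds, where the Schr\"odinger representation
describes $\Sigma$ explicitly. On a general filtered manifold \textsc{Dave} and
\textsc{Haller} \cite{DH} constructed a non--zero residue trace $\Res$ on $A$; see
also \textsc{Couchet} and \textsc{Yuncken} \cite{CYres} and \textsc{McDonald}
\cite{McD}. To our knowledge not even its uniqueness has been established.

We prove that the classical answers hold for every filtration. Cohomology has
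complex coefficients, and Hochschild chains are completed with respect to the
total order, as in \cite{BG,BN} (see Subsection \ref{ss:calc}).

\begin{theorem}\label{t:A}
Let $M$ be a filtered manifold of dimension $n$.

\textup{1.} For $a\in\C$ we have
\[
 HH_k(A,A^{a+\Z})\cong\begin{cases}H^{2n-k}(S^*M\times S^1),&\text{if }a\in\Z,\\
 0,&\text{if }a\notin\Z.\end{cases}
\]

\textup{2.} If $M$ is closed, then
\begin{align*}
 HC_k(A)&\cong\bigoplus_{j\ge0}H^{2n-k+2j}(S^*M\times S^1),\\
 HP_k(A)&\cong\bigoplus_{j\in\Z}H^{k+2j}(S^*M\times S^1),\\
 HP_k(A^0)\cong HP_k(\Sigma^0)&\cong\bigoplus_{j\in\Z}H^{k+2j}(S^*M).
\end{align*}

\textup{3.} If $M$ is closed and connected and $n>1$, then every trace on
$\Psi^\Z$, continuous or not, is a multiple of $\Res$.
\end{theorem}

The three parts are proved in Theorem \ref{t:HH}, Subsection \ref{ss:end} and
Theorem \ref{t:traces}. They rest on a result which concerns harmonic analysis
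on a single group.

\begin{theorem}\label{t:B}
Let $\g$ be a graded nilpotent Lie algebra. Let $\Sigma^z$ be the space of smooth
functions on $\g^*\setminus0$ which are homogeneous of degree $z$, with the
product induced by group convolution. Put
$\Sigma^{a+\Z}=\bigoplus_{p\in\Z}\Sigma^{a+p}$ and $\Sigma=\Sigma^\Z$. Then
\[
 HH_k(\Sigma,\Sigma^{a+\Z})\cong H_k(\g,\Sigma^{a+\Z}),
\]
where the right hand side is Lie algebra homology for the coadjoint action.
\end{theorem}

In other words, the Hochschild homology of $\Sigma$ is the homogeneous Poisson
homology of $\g^*\setminus0$. For the enveloping algebra $U\subset\Sigma$ the
corresponding statement is classical, cf.\ \textsc{Kassel} \cite{Kas}.

The proof uses no description of the unitary dual. Its aim is to show that
$\Sigma$ may be replaced by $U$ in the Hochschild complex. This would be
formal if $\Sigma$ were a localization of $U$, but already for $\g=\R$ the
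module $\Sigma\otimes_U\Sigma$ is twice as large as $\Sigma$. We therefore replace
the sums $\bigoplus_i\Sigma^i\otimes\Sigma^{m-i}$ by a space $P$ of rapidly
decreasing holomorphic families $z\mapsto F(z)\in\Sigma^z\otimes\Sigma^{m-z}$.
The Mellin transform reduces the homology of $U$ with coefficients in $P$ to
the Poincar\'e Lemma on the group. Complex powers of a Rockland operator reduce
the homology of $\Sigma$ with coefficients in $P$ to a difference equation in
$z$. The two answers agree, and a symmetry of $P$ then gives Theorem \ref{t:B}.
The space $P$ is suggested by the crossed product descriptions of the
$C^*$--closure of $\Sigma^0$ due to \textsc{Debord} and \textsc{Skandalis}
\cite{DS}, \textsc{Ewert} \cite{Ewe} and \textsc{Cren} \cite{Cre}.

It follows that $A$ may be replaced by the algebra of differential operators.
The resulting homology can be computed in any coordinates near the diagonal,
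without regard to the filtration. After a Fourier transform it becomes the
homogeneous de Rham cohomology of the cone $\g^*\setminus0$, which is known from
\cite{LN}.

Cyclic homology needs a further argument. For $r=1$ the operator $B$ vanishes on
Hochschild homology for reasons of homogeneity, and this reasoning breaks down
when several weights occur. Instead we compute $HP_*(\Sigma^0)$ by scaling the
bracket of $\g$ to zero, as one does in $K$--theory for the Connes--Thom
isomorphism (cf.\ \textsc{Baum} and \textsc{van Erp} \cite{BE}). Locally, part 1
of Theorem \ref{t:A} bounds this homology from above and two explicit cocycles
bound it from below.

Section \ref{s:symb} contains the analysis that we need. Theorem \ref{t:B} is
proved, for families of groups, in Section \ref{s:graded}. Section \ref{s:HH} treats
the Hochschild homology and the traces of $A$, Section \ref{s:HC} its cyclic
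homology, and Section \ref{s:VB} operators on vector bundles.

\section{Homogeneous symbols on bundles of graded groups}\label{s:symb}

\subsection*{Standing assumptions}
In Sections \ref{s:symb} and \ref{s:graded}, $X$ is a manifold,
$R=C^\infty(X)$, and $\g=\g_1\oplus\dots\oplus\g_r$ is a vector bundle of rank $n$
over $X$ with a smooth field of graded Lie brackets. Each fibre is identified
with its group by the exponential map. The dilations $\delta_\lambda$ act by
$\lambda^j$ on $\g_j$ and on $\g_j^*$, and $d=\sum j\operatorname{rank}\g_j$. Let
$Z\subset\g^*$ be the unit sphere bundle of a metric for which the $\g_j^*$ are
orthogonal. Let $|\xi|$ be the function of homogeneity $1$ which equals $1$ on $Z$.
We fix $\chi\in C_c^\infty(0,\infty)$ with $\int\chi(\lambda)\,d\lambda/\lambda=1$.

\subsection{The product}
Let $\cS$ be the Fr\'echet space of smooth families of Schwartz densities on the
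fibres of $\g$, with the fibrewise group convolution $*$. By the Euclidean
Fourier transform we also regard its elements as functions on $\g^*$. The ideal
$\cS_0\subset\cS$ consists of the densities which annihilate all polynomials,
that is, of the functions which are flat at $\xi=0$. The maps $f\mapsto f_\lambda$,
$f_\lambda(\xi)=f(\delta_\lambda\xi)$, are automorphisms of $\cS$.

Let $\Sigma^z\cong C^\infty(Z)$ be the space of smooth functions $u$ on
$\g^*\setminus0$ with $u_\lambda=\lambda^zu$. Let $\tS^z$ be the space of smooth
functions on $\g^*$ which for $|\xi|\ge1$ are the sum of an element of $\Sigma^z$
and an element of $\cS$. Then $\tS^z\cong\Sigma^z\oplus\cS$ as Fr\'echet spaces,
and $\tS^z/\cS=\Sigma^z$. On the group, an element of $\tS^z$ is a compactly
supported distribution plus a Schwartz density, so convolution is defined and
associative. The polynomials in $\xi$ form the enveloping algebra
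$U=\bigoplus_{p\ge0}U^p$ of $\g$ over $R$, and $U^p\subset\Sigma^p$.

For $f\in\cS_0$ put
\[
 f^{(z)}=\int_0^\infty\lambda^{-z}f_\lambda\,\frac{d\lambda}\lambda\in\Sigma^z,\qquad
 I^zf=\int_0^1\lambda^{-z}f_\lambda\,\frac{d\lambda}\lambda\in\tS^z .
\]
The class of $I^zf$ modulo $\cS$ is $f^{(z)}$, and $(f_\lambda)^{(z)}=\lambda^zf^{(z)}$.
Moreover,
\begin{equation}\label{eq:lift}
 u=\bigl(\chi(|\xi|)\,u\bigr)^{(z)},\qquad u\in\Sigma^z.
\end{equation}

Let $\PW$ be the nuclear Fr\'echet space of entire functions which decay faster
than any power of $|z|$ on each vertical strip. The Mellin transform identifies
the Schwartz functions on $[0,\infty)$ which are flat at $0$ with $\PW$. Hence
$f\mapsto(z\mapsto f^{(z)})$ is an isomorphism
\begin{equation}\label{eq:mellin}
 \cS_0\cong\PW\,\widehat\otimes\,C^\infty(Z).
\end{equation}
The shift $(\theta\varphi)(z)=\varphi(z+1)$ corresponds to multiplication by
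$\lambda^{-1}$, and $\int\varphi:=\frac1{2\pi i}\int_{i\R}\varphi(z)\,dz$ corresponds
to evaluation at $\lambda=1$. So there is a split exact sequence
\begin{equation}\label{eq:shift}
 0\longrightarrow\PW\xrightarrow{\,1-\theta\,}\PW\xrightarrow{\ \int\ }\C\longrightarrow0 .
\end{equation}

Consider a holomorphic family of continuous multilinear maps between Fr\'echet
spaces. We call it \emph{tempered} if, for parameters in given vertical strips,
each seminorm of the value is bounded by a polynomial in the absolute values of
the parameters times a product of seminorms of the arguments.

\begin{lemma}\label{l:prod}
Convolution maps $\tS^z\times\tS^w$ continuously to $\tS^{z+w}$, and the product
lies in $\cS$ if one factor does. The induced products
$\Sigma^z\times\Sigma^w\to\Sigma^{z+w}$ form a tempered family. For
$f,g\in\cS_0$ we have
\begin{align}
 f^{(z)}*g^{(w)}&=\Bigl(\int_0^\infty t^{-w}f*g_t\,\frac{dt}t\Bigr)^{(z+w)},\label{eq:prod}\\
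 (f*g)^{(m)}&=\frac1{2\pi i}\int_{i\R}f^{(z)}*g^{(m-z)}\,dz.\label{eq:conv}
\end{align}
\end{lemma}

\begin{proof}
We use the standard almost orthogonality estimate, cf.\ \cite{CGGP}. Let
$f\in\cS$ and $g\in\cS_0$. On the group,
$(f*g_t)(v)=\int f(v\cdot\delta_ty^{-1})\,g(y)\,dy$. This is a smooth
$\cS$--valued function of $t\in[0,1]$. Its derivatives at $t=0$ vanish, since they
are integrals of $g$ against polynomials in $y$. Thus $f*g_t$, and likewise
$g_t*f$, is $O(t^N)$ in $\cS$ for every $N$, with constants bounded by seminorms of
$f$ and $g$. Hence $I^wg$ acts on $\cS$ from both sides by absolutely convergent
integrals. For $f,g\in\cS_0$ we split the double integral along the diagonal
and get
\[
 I^zf*I^wg=I^{z+w}\Bigl(\int_0^1\bigl(t^{-w}f*g_t+t^{-z}f_t*g\bigr)\frac{dt}t\Bigr).
\]
With \eqref{eq:lift} this proves the first claim.

We have $f*g_t=(f_{1/t}*g)_t$, and dilations have polynomial growth on $\cS$.
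So $f*g_t$ is also rapidly decreasing as $t\to\infty$, and the last formula
gives \eqref{eq:prod}. The map $u\mapsto\chi(|\xi|)u$ from
$\Sigma^z\cong C^\infty(Z)$ to $\cS_0$ is tempered, so by \eqref{eq:lift} and
\eqref{eq:prod} the product is tempered. Finally, for $z+w=m$ the right hand side
of \eqref{eq:prod} is the Mellin transform of $t\mapsto(f*g_t)^{(m)}$. Inversion at
$t=1$ gives \eqref{eq:conv}.
\end{proof}

From now on we omit the sign $*$ between homogeneous symbols.

\subsection{Complex powers}
Every graded group carries a positive Rockland operator $\mathcal R$, which is a
homogeneous invariant differential operator of some degree $\nu>0$. By
\textsc{Hulanicki}'s theorem \cite{Hul}, \cite[Sec.\ 4.5]{FR}, the convolution
kernel of $\varphi(\mathcal R)$ is a Schwartz function for $\varphi\in\cS(\R)$,
and it depends continuously on $\varphi$.

\begin{lemma}\label{l:powers}
There is a tempered family $\Lambda^z\in\Sigma^z$, $z\in\C$, with $\Lambda^0=1$ and
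$\Lambda^z\Lambda^w=\Lambda^{z+w}$.
\end{lemma}

\begin{proof}
First let $X$ be a point. Put $\Delta=\mathcal R^{1/\nu}$ and let $k^z\in\cS$ be the
kernel of $\chi(\Delta)\Delta^z$. This family is tempered. It lies in $\cS_0$,
because $k^z\in\mathcal R^N\cS$ for every $N$. Put $\Lambda^z=(k^z)^{(z)}$. Since
$t^{-w}(k^w)_t$ is the kernel of $\chi(t\Delta)\Delta^w$, Eq.\ \eqref{eq:prod} gives
the group law. Furthermore, $1-I^0k^0$ is the kernel of a compactly supported
smooth function of $\mathcal R$, so $\Lambda^0=1$.

In general we lift to a free group, following an idea of \textsc{Rothschild} and
\textsc{Stein} \cite{RS}. Choose finitely many homogeneous sections which span
every fibre of $\g$. Let $\mathfrak f$ be the free Lie algebra on generators of
the same weights, modulo all elements of weight $>r$. We get surjective graded
homomorphisms $\mathfrak f\to\g_x$ which depend smoothly on $x$. Push--forward
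along them preserves convolution, and on Fourier transforms it is restriction to
$\g_x^*\subset\mathfrak f^*$. The restriction of the family constructed for
$\mathfrak f$ has the required properties.
\end{proof}

\section{Hochschild homology of homogeneous symbols}\label{s:graded}

\subsection{Conventions}
A \emph{graded space} is a sum $V=\bigoplus_{p\in\Z}V_p$ in which each $V_p$ is a
countable direct sum of nuclear Fr\'echet spaces. The sign $\otimes$ means the
completed projective tensor product on Fr\'echet summands, extended
distributively. We fix $a\in\C$ and put $L=\Sigma^{a+\Z}$, with $\Sigma^{a+p}$ in
degree $p$.

An $R$--module is \emph{admissible} if it is a direct sum of direct summands of
modules $R\otimes V$. All our spaces of symbols are admissible, because $\g$ is
trivial over the members of a finite open cover. For these spaces $\otimes_R$ is
the fibrewise completed tensor product. If $W$ is a summand of $R\otimes V$, then
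the functor $W\otimes_R-$ is a summand of $V\otimes-$. By nuclearity it
therefore preserves exact sequences of Fr\'echet $R$--modules.

For an algebra $S$ and a bimodule $B$ let $C_k(S,B)=B\otimes S^{\otimes k}$ be the
Hochschild complex, and put $C(S)=C(S,S)$. If $R$ is central in $S$ and acts in the
same way on both sides of $B$, then we can use $\otimes_R$ instead. This gives a
complex $C^R(S,B)$ with homology $HH^R_*(S,B)$. The following change of rings is
standard.

\begin{lemma}\label{l:base}
In this situation let $S$ and $B$ be admissible. There is a natural first
quadrant spectral sequence
\[
 E^1_{pq}=\Omega^q(X)\otimes_RC_p^R(S,B)\Longrightarrow HH_{p+q}(S,B),\qquad d^1=1\otimes b.
\]
\end{lemma}

\begin{proof}
The relative bar resolution of $B$ is contractible. It consists of the bimodules
$W_p\otimes_RS$, where $W_p=C_p^R(S,B)$. In turn, $W_p\otimes_RS$ has the
contractible resolution $W_p\otimes R^{\otimes q}\otimes S$, $q\ge0$. The
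Hochschild homology of $S$ with coefficients in the latter bimodule is
$W_p\otimes R^{\otimes q}$, in degree zero. Hence
\[
 HH_q(S,W_p\otimes_RS)=HH_q(R,W_p)=\Omega^q(X)\otimes_RW_p .
\]
The second equality follows from \textsc{Connes}' theorem $HH_q(R)=\Omega^q(X)$
\cite{Con,Pfl}, since $W_p$ is admissible. The composite isomorphism is the
shuffle product $\Omega^q(X)\otimes_RHH_0\to HH_q$, which is natural in the
bimodule. This identifies $d^1$.
\end{proof}

\subsection{A bimodule of holomorphic families}
For $m\in a+\Z$ let $P^m$ be the space of families
\[
 F(z)\in\Sigma^z\otimes_R\Sigma^{m-z}\cong C^\infty(Z\times_XZ),\qquad z\in\C,
\]
which lie in $\PW\otimes C^\infty(Z\times_XZ)$, and put $P=\bigoplus_mP^m$. An
element of $\Sigma^l$, $l\in\Z$, can be multiplied to either tensor factor from
either side. If it is the first factor, then the variable $z$ is shifted by $l$.
By Lemma \ref{l:prod} these four operations map $P^m$ to $P^{m+l}$. So $P$ has
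two commuting $\Sigma$--bimodule structures,
\[
 P_{\rm out}:\ c\,(u\otimes v)\,c'=cu\otimes vc',\qquad
 P_{\rm in}:\ c\,(u\otimes v)\,c'=uc'\otimes cv .
\]
They are exchanged by the \emph{flip}, which interchanges the two factors and
replaces $z$ by $m-z$. Define
\[
 \mu:P\to L,\qquad \mu(F)=\frac1{2\pi i}\int_{i\R}\operatorname{mult}F(z)\,dz,
 \qquad\operatorname{mult}(u\otimes v)=uv .
\]
The contour may be shifted. Therefore $\mu$ is a bimodule map on $P_{\rm out}$, and
it vanishes on the commutators of $P_{\rm in}$.

\begin{prop}\label{p:P}
Let $S=\Sigma$ or $S=U$. Then $\mu$ is a quasi--isomorphism from
$C^R(S,P_{\rm in})$ to $L$, placed in degree zero. It remains one after taking
$\otimes_R$ with an admissible module.
\end{prop}

\begin{proof}[Proof for $S=\Sigma$]
Let $Q=\PW\otimes(\Sigma\otimes_R\Sigma)$ with the inner bimodule structure. For
$u\in\Sigma^i$ and $v\in\Sigma^j$ put
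\begin{align*}
 \pi(\varphi\otimes u\otimes v)(z+i)&=\varphi(z)\,\Lambda^zu\otimes v\Lambda^{a-z},\\
 \tau(\varphi\otimes u\otimes v)&=\theta\varphi\otimes\Lambda u\otimes v\Lambda^{-1}.
\end{align*}
Then $\pi:Q\to P_{\rm in}$ and $\tau:Q\to Q$ are bimodule maps, and $\pi\tau=\pi$.
By Lemmas \ref{l:prod} and \ref{l:powers}, $\pi$ maps each summand
$Q_{i,j}=\PW\otimes(\Sigma^i\otimes_R\Sigma^j)$ isomorphically onto $P^{a+i+j}$.
Also $\tau$ maps $Q_{i,j}$ isomorphically onto $Q_{i+1,j-1}$. Thus
$Q\cong P\otimes\C[\tau,\tau^{-1}]$ as an $R$--module, and
\[
 0\longrightarrow Q\xrightarrow{\,1-\tau\,}Q\xrightarrow{\ \pi\ }P_{\rm in}\longrightarrow0
\]
is exact and split over $R$.

The bimodule $Q$ is free relative to $R$. So $HH^R_*(\Sigma,Q)$ is concentrated
in degree zero, where multiplication identifies it with $\PW\otimes\Sigma$. We
identify this space with $\PW\otimes L$ by $c(z)\mapsto\Lambda^zc(z)\Lambda^{a-z}$.
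Then $\tau$ becomes $\theta\otimes1$ and $\mu\pi$ becomes $\int\otimes\,1$. The claim
now follows from \eqref{eq:shift}. All sequences used here are split over $R$,
so the argument is unaffected by a further tensor factor.
\end{proof}

\begin{proof}[Proof for $S=U$]
The Koszul resolution $U\otimes_R\bigwedge^\bullet\g\otimes_RU$ of $U$ consists of
finitely generated projective $R$--modules in each degree, so it is split over
$R$. Hence $C^R(U,B)$ is $R$--linearly homotopy equivalent to the
Chevalley--Eilenberg complex $K(B)=\bigwedge^\bullet\g\otimes_RB$, where $\g$ acts
by commutators. In each degree $m$ the augmented complex $K(P_{\rm in})\to L$
consists of Fr\'echet modules. It is therefore enough to show that it is exact.

\emph{Step 1.} Let $\g$ act on $\cS$ by translations from one side. Then $K(\cS)$
is the fibrewise de Rham complex with Schwartz coefficients, where $K_p$
corresponds to forms of degree $n-p$ twisted by the orientation. The change from
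an invariant frame to a linear one is polynomial with polynomial inverse, so it
preserves $\cS$ and $\cS_0$. By the Poincar\'e Lemma for Schwartz forms,
integration $K(\cS)\to R$ is a quasi--isomorphism. After Fourier transform the
differential is exterior multiplication by $i\xi$. On functions which are flat
at $0$ we may divide by the squared Euclidean norm of $\xi$, so $K(\cS_0)$ is
contractible.

\emph{Step 2.} We claim that convolution is a quasi--isomorphism
\begin{equation}\label{eq:SS}
 K(\cS_0\otimes_R\cS_0)\longrightarrow\cS_0 ,
\end{equation}
where $\g$ acts by the inner commutator $f\otimes g\mapsto f\otimes Y*g-f*Y\otimes g$.
This action is generated by $(v,y)\mapsto(vh^{-1},hy)$. The substitution
$(v,y)\mapsto(vy,y)$ preserves $\cS_0\otimes_R\cS$, because translations
preserve polynomials. It turns the action into translation of the second
variable, and convolution into integration over that variable. By Step 1,
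$K(\cS_0\otimes_R\cS)\to\cS_0$ is a quasi--isomorphism.

It remains to see that $K(\cS_0\otimes_R(\cS/\cS_0))$ is acyclic. By Borel's
Lemma, Taylor expansion at $\xi=0$ gives $\cS/\cS_0\cong\prod_{p\ge0}U^p$, and the
action of $\g$ raises $p$. So the complex has a complete decreasing filtration
with quotients $K(\cS_0)\otimes_RU^p$. These are acyclic by Step 1.

\emph{Step 3.} The dilations act on \eqref{eq:SS}, including the factors
$\bigwedge^\bullet\g$. Let $\cE$ be their generator. Under \eqref{eq:mellin} it acts
on $\cS_0$ as multiplication by $z$. On
$(\bigwedge^p\g)_j\otimes_R\cS_0\otimes_R\cS_0$, where $j$ is the weight, it acts as
multiplication by $z+w+j$, in terms of the two Mellin variables $z,w$. Hence
$\cE-m$ is injective on every term. Its cokernels are given by restriction to
$z=m$ and to $z+w=m-j$. Indeed, division by a linear function preserves rapid
decay, and a Gaussian factor extends functions from these sets. So the
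cokernels are $\Sigma^m$ and $(\bigwedge^p\g)_j\otimes_RP^{m-j}$.

For $Y\in\g_j$ we have $(f*Y)^{(z+j)}=f^{(z)}Y$ and $(Y*f)^{(z+j)}=Yf^{(z)}$. With
\eqref{eq:conv} this shows that the cokernel of $\cE-m$ on the augmented complex
\eqref{eq:SS} is the part of degree $m$ of $K(P_{\rm in})\to L$. It is exact by
Step 2.
\end{proof}

\subsection{Comparison with the enveloping algebra}

\begin{theorem}\label{t:comp}
The inclusion $U\subset\Sigma$ induces quasi--isomorphisms
\[
 C^R(U,L)\to C^R(\Sigma,L),\qquad C(U,L)\to C(\Sigma,L).
\]
Moreover, $HH_k(\Sigma,L)=0$ for $k>n+\dim X$.
\end{theorem}

\begin{proof}
For $S=U$ or $S=\Sigma$ form the double complex
\[
 T_{pq}(S)=P\otimes_RS^{\otimes_Rp}\otimes_RU^{\otimes_Rq}.
\]
Its differentials are the Hochschild boundaries of $S$ for the outer structure
and of $U$ for the inner structure. By Proposition \ref{p:P} for $U$, the map $\mu$
induces a quasi--isomorphism $\alpha_S$ from the total complex $T(S)$ to
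$C^R(S,L)$. By Proposition \ref{p:P} for $S$, the composite of the flip and $\mu$
induces a quasi--isomorphism $\beta_S:T(S)\to C^R(U,L)$.

The inclusion $\iota:T(U)\to T(\Sigma)$ satisfies $\beta_\Sigma\iota=\beta_U$, so it
is a quasi--isomorphism. The maps $\alpha_U$ and $\alpha_\Sigma$ intertwine $\iota$
with $C^R(U,L)\to C^R(\Sigma,L)$. This proves the first claim. The others follow
from Lemma \ref{l:base}, since $K(L)$ has length $n$.
\end{proof}

In exponential coordinates conjugation is the adjoint action. So the commutator
action of $\g$ on $L$ is the coadjoint action, and Theorem \ref{t:B} is the case
where $X$ is a point.

\section{Hochschild homology of complete symbols}\label{s:HH}

\subsection*{Standing assumptions}
From now on $X=M$ is a filtered manifold and $\g$ is its osculating bundle. Thus
$Z\cong S^*M$. We allow $M$ to be non--compact, in which case operators are
properly supported and of finite order. We put $N=A^{a+\Z}$.

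\subsection{The calculus and its Hochschild complex}\label{ss:calc}
We use the following properties of the calculus, for which see \cite{EY},
\cite[Sec.\ 3]{DHbgg} and \cite{CYphg}.

(C1) There is a diffeomorphism from $\g$ onto an open neighbourhood $T$ of the
diagonal of $M\times M$, given by exponential coordinates near the zero section,
with the following property. An operator lies in $\Psi^m$ if and only if its kernel
is smooth off the diagonal and, after a cut--off near the diagonal, its
fibrewise Fourier transform is a symbol with an expansion $\sum_{j\ge0}u_{m-j}$,
$u_{m-j}\in\Sigma^{m-j}$. This identifies $A^m$ with $\prod_{j\ge0}\Sigma^{m-j}$.

(C2) We have $\Psi^z\Psi^w\subset\Psi^{z+w}$. The product of $u\in\Sigma^z$ and
$v\in\Sigma^w$ in the calculus is a series $\sum_{j\ge0}c_j(u,v)$, where
$c_j:\Sigma^z\times\Sigma^w\to\Sigma^{z+w-j}$ is continuous and $c_0(u,v)=uv$.
(Taylor expansion of the multiplication of the tangent groupoid expresses $c_j$
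through convolution and differential operators with coefficients polynomial in
$\xi$.)

(C3) The algebra $D\subset A$ of differential operators corresponds to
$\bigoplus_pU^p$.

The \emph{completion} of a graded space $V$ is $\bigcup_q\prod_{p\le q}V_p$. A
\emph{filtered map} is a series $f=\sum_{j\ge0}f_j$ of continuous maps, where $f_j$
lowers the degree by $j$. We put $\gr f=f_0$. Filtered maps act on completions,
and they can be composed and tensored. We shall use two elementary facts about
complexes with filtered differentials.

(F1) If $f$ is a filtered chain map and $\gr f$ is a quasi--isomorphism, then $f$
is a quasi--isomorphism of the completions. Indeed, a cycle of the mapping cone
can be written as a boundary degree by degree.

(F2) If $\gr\partial$ has a continuous contraction $h$ of degree zero, then
$\partial$ has the filtered contraction $h(\partial h+h\partial)^{-1}$. The inverse
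is given by a Neumann series.

By (C1)--(C3), $A$, $N$ and $D$ are the completions of $\Sigma$, $L$ and $U$, and
their products are filtered maps. The Hochschild complex $C(A,N)$ is by
definition the completion of $L\otimes\Sigma^{\otimes\bullet}$, with the boundary
formed from these products. We define $C(D,N)$ and the cyclic modules $C(A)$ and
$C(A^0)$ in the same way. Theorem \ref{t:comp} and (F1) give:

\begin{prop}\label{p:DA}
The inclusion $C(D,N)\to C(A,N)$ is a quasi--isomorphism.
\end{prop}

\subsection{Reduction to homogeneous differential forms}
Fix a positive density on $M$. Then $D_1\otimes D_2\mapsto(D_2^t)_x(D_1)_y$
identifies $D\otimes D^{\rm op}$ with the algebra $\cD$ of differential operators on
$M\times M$. The bimodule $N$ becomes a right $\cD$--module: its elements are
kernels, regarded as generalized densities on $M\times M$, and $\cD$ acts by
transposition. The bimodule $D$ becomes the left $\cD$--module of generalized
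functions which are supported on the diagonal and smooth along it.

The next lemma removes both the topology and the filtration from the problem.

\begin{lemma}\label{l:tor}
We have $HH_*(D,N)\cong\Tor_*^{\cD}(N,D)$, where the right hand side is formed over
the abstract ring $\cD$. It can be computed from any resolution of $D$ by
finitely generated projective modules over the algebra $\cD(T)$ of differential
operators on $T$.
\end{lemma}

\begin{proof}
Let $B$ be a left $\cD$--module in the category of graded spaces and filtered maps,
with degrees bounded below. Let $\widehat\Tor{}^{\cD}(N,B)$ be the homology of the
completed bar complex $N\otimes\cD^{\otimes\bullet}\otimes B$. As usual it can be
computed from any resolution by modules $\cD\otimes V$ which has a filtered
contraction. The bar resolution of the bimodule $D$ shows that
$HH_*(D,N)=\widehat\Tor{}^{\cD}_*(N,D)$.

Call $B$ \emph{good} if the natural map $\Tor^{\cD}(N,B)\to\widehat\Tor{}^{\cD}(N,B)$
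is bijective. If $B$ has a finite resolution by good modules with a filtered
contraction, then $B$ is good. Put $O=C^\infty(M\times M)$. As a right $O$--module,
$\cD$ is a direct sum of finitely generated projective modules, compatibly with
the filtration. Hence $\Tor^{\cD}(N,\cD\otimes_OW)=\Tor^O(N,W)$ for Fr\'echet
$O$--modules $W$, and the same holds for $\widehat\Tor$.

\emph{Step 1.} Choose $\rho\in O$ with support in $T$ and equal to $1$ near the
diagonal. Consider the restriction $O\to C^\infty(T)$ and the multiplication
$\rho:C^\infty(T)\to O$. Both composites are multiplication by $\rho$. This induces
the identity on both kinds of $\Tor^O(N,-)$, since $O$ is commutative and $\rho$ acts
as the identity on $N$. So for $\cD(T)=\cD\otimes_OC^\infty(T)$ both kinds of Tor
equal $N$, in degree zero. This proves the second claim. It also shows that
$\cD\otimes_O\Gamma(T,V)$ is good for every vector bundle $V$ over $T$.

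\emph{Step 2.} Let $V$ be a vector bundle over the diagonal. The $O$--module
$\Gamma(M,V)$ is resolved by the Koszul complex of the tautological section on
$T\cong\g$, with coefficients in the pull--back of $V$. The radial homotopy is a
continuous contraction. Hence $\cD\otimes_O\Gamma(M,V)=D\otimes_R\Gamma(V)\otimes_RD$
is good.

\emph{Step 3.} Consider \textsc{Rinehart}'s complex \cite{Rin} in its two--sided
form,
\begin{equation}\label{eq:rin}
 \textstyle D\otimes_R\Gamma(\bigwedge^\bullet TM)\otimes_RD\longrightarrow D .
\end{equation}
Its differential is the Chevalley--Eilenberg differential for the action
$D_1\otimes D_2\mapsto D_1Y\otimes D_2-D_1\otimes YD_2$ of vector fields $Y$. We filter
it by the total Heisenberg order. The associated graded complex is the Koszul
resolution of $U$. By (F2), \eqref{eq:rin} has a filtered contraction, and by
Step 2 it follows that $D$ is good.
\end{proof}

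For $z\in\C$ let $\Omega^\bullet_z$ be the complex of differential forms on
$\g^*\setminus0$ with $\delta_\lambda^*\omega=\lambda^z\omega$. The space
$\g^*\setminus0$ is a cone over $Z$. By \cite[Thm.\ 2.1]{LN}, whose proof applies
to complex $z$,
\begin{equation}\label{eq:LN}
 H^p(\Omega_z^\bullet)\cong\begin{cases}H^p(Z)\oplus H^{p-1}(Z)=H^p(S^*M\times S^1),&\text{if }z=0,\\
 0,&\text{if }z\ne0.\end{cases}
\end{equation}

\begin{theorem}\label{t:HH}
$HH_k(A,A^{a+\Z})$ is isomorphic to $H^{2n-k}(S^*M\times S^1)$ if $a\in\Z$, and it
vanishes otherwise.
\end{theorem}

\begin{proof}
Identify $T$ with $\g$. Let $\cW\subset\cD(T)$ be the subalgebra of operators whose
coefficients are polynomial on the fibres. Fix translation invariant densities on
the fibres. The fibrewise Fourier transform identifies $\cW$ with the
corresponding algebra on $\g^*$, compatibly with transposition. The left module
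$D$ becomes the commutative algebra $\cO$ of fibrewise polynomial functions on
$\g^*$. By (C1) the right module $N$ becomes the space of formal series of
homogeneous densities on $\g^*\setminus0$, with degrees in $a+\Z$ bounded above.
Since $\g^*\cong T^*M$ is orientable, we regard densities as forms of degree $2n$.

Let $\Theta$ be the $\cO$--module of fibrewise polynomial vector fields on $\g^*$,
and let $\cW\otimes_\cO\bigwedge^\bullet\Theta\to\cO$ be the Spencer complex.
Extending scalars, we obtain an augmented complex of finitely generated
projective $\cD(T)$--modules,
\begin{equation}\label{eq:spencer}
 \textstyle\cD(T)\otimes_\cO\bigwedge^\bullet\Theta\longrightarrow D .
\end{equation}
It is linear over $C^\infty(M)$, so its exactness can be checked locally on $M$.
Take coordinates $(x,v)$ on $\g$ in which the fibre density is $|dv|$. There
\eqref{eq:spencer} is the Koszul complex of right multiplication by the commuting
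operators $\partial_{x_1},\dots,\partial_{x_n},v_1,\dots,v_n$. Write differential
operators as $\sum\partial_v^\beta\,c_{\alpha\beta}(x,v)\,\partial_x^\alpha$. Then the
$\partial_{x_j}$ act as polynomial variables and the $v_j$ act by multiplication on
the coefficients. By Hadamard's Lemma the homology is concentrated in degree zero,
where it equals $\{\sum\partial_v^\beta c_\beta(x)\}=D$. So \eqref{eq:spencer} is
a resolution.

By Proposition \ref{p:DA} and Lemma \ref{l:tor}, $HH_*(A,N)$ is the homology of
$N\otimes_\cO\bigwedge^\bullet\Theta$. Interior multiplication identifies the term of
degree $k$ with the completion of $\bigoplus_{z\in a+\Z}\Omega_z^{2n-k}$, and the
differential with the exterior derivative up to sign. The latter preserves $z$.
Now apply \eqref{eq:LN}.
\end{proof}

\subsection{Classification of traces}
Let $M$ be closed and connected with $n>1$. Let $f_1,\dots,f_l$ be the components of
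an embedding of $M$ into $\R^l$, and let $Y_1,\dots,Y_l$ be vector fields spanning
$TM$.

\begin{theorem}\label{t:traces}
\textup{1.} An operator $B\in\Psi^\Z$ satisfies $\Res B=0$ if and only if
\begin{equation}\label{eq:comm}
 B=\sum_{j=1}^l\bigl([f_j,B_j]+[Y_j,B_j']\bigr)
\end{equation}
with $B_j,B_j'\in\Psi^\Z$. Hence every trace on $\Psi^\Z$ is a multiple of $\Res$.

\textup{2.} Let $a\notin\Z$. A linear functional on $\Psi^{a+\Z}$ which vanishes on
commutators with differential operators is determined by its restriction to
$\Psi^{-\infty}$, and this restriction is a multiple of the operator trace.
\end{theorem}

\begin{proof}
The functions $f_j(x)-f_j(y)$ generate the ideal of the diagonal in
$C^\infty(M\times M)$. By \eqref{eq:rin}, $N\otimes_\cD D$ is therefore the quotient
of $N$ by the sums of the form \eqref{eq:comm} with $B_j,B_j'\in N$. By
Proposition \ref{p:DA}, Lemma \ref{l:tor} and Theorem \ref{t:HH}, this quotient is
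$H^{2n}(S^*M\times S^1)=\C$ if $a\in\Z$, and it is $0$ otherwise.

1. Since $\Res$ is a non--zero trace on $A$, it remains to write every smoothing
operator in the form \eqref{eq:comm}. We adapt an argument of \textsc{Ponge}
\cite{PonT}, as presented in \cite[Sec.\ 4.1]{LN}. Take local linear coordinates
$v_j$ of weights $w_j$ on the fibres of $\g$, put $q=r!$, and let
\[
 h_j(v)=v_j^{2q/w_j-1}\Big/\sum_iv_i^{2q/w_i}.
\]
Then $\sum v_jh_j=1$. The function $h_j$ is homogeneous of degree $-w_j>-d$, so its
product with a cut--off function is the kernel of an operator in $\Psi^{w_j-d}$. By a
partition of unity, every smooth kernel is thus a finite sum of kernels from
$\Psi^\Z$ multiplied by smooth functions vanishing on the diagonal. So it lies in
$\sum_j[f_j,\Psi^\Z]$.

2. The first claim holds because the quotient above vanishes. Smooth kernels
which vanish on the diagonal lie in $\sum_j[f_j,\Psi^{-\infty}]$. So on
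$\Psi^{-\infty}$ the functional depends only on the density $K(x,x)$, and it vanishes
on Lie derivatives of densities. These span the densities of integral zero.
\end{proof}

\section{Cyclic homology}\label{s:HC}

We use normalized $(b,B)$--complexes, and direct products in the periodic case.
The following facts are standard, see \cite{Goo} and \cite[Ch.\ 2, 4, 5]{Lod}.

(H1) A map of cyclic modules which is an isomorphism on $HH$ is an isomorphism on
$HC$ and $HP$. If $HH_k=0$ for large $k$, then $HP_k=HC_k$ for large $k$, and
$\dim HP_0+\dim HP_1\le\sum_k\dim HH_k$. If both sides are finite and equal, then
Connes' spectral sequence degenerates and $HC_k\cong\bigoplus_{j\ge0}HH_{k-2j}$.

(H2) The Lie derivative along a derivation is null--homotopic on the periodic
complex, and on $HC$ it annihilates the image of the periodicity operator. The
homotopy is composed of the cyclic structure maps and of the derivation applied to
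single tensor factors. So it restricts to each cyclic submodule which is stable
under the latter operators.

(H3) Smoothly homotopic homomorphisms of Fr\'echet algebras induce the same map on
$HP$.

\subsection{Reduction to principal symbols of order zero}

\begin{lemma}\label{l:red}
For every filtered manifold,
\[
 HP_k(A^0)\cong HP_k(\Sigma^0),\qquad HP_k(A)\cong HP_k(\Sigma^0)\oplus HP_{k-1}(\Sigma^0).
\]
\end{lemma}

\begin{proof}
The periodic complex of $A^0$ has a complete filtration whose quotients are the
parts of degree $p\le0$ of the periodic complex of $\bigoplus_{j\le0}\Sigma^j$. For
$p\ne0$ they are acyclic, by (H2) applied to the grading derivation. This proves
the first claim.

Let $F_p\subset C(A)$ be the chains of total order $\le p$. Then $F_p/F_{p-1}$ is the
part $C(\Sigma)_p$ of degree $p$ of $C(\Sigma)$. By Theorem \ref{t:comp} its
Hochschild homology vanishes above degree $2n$. For $p\ne0$ the periodicity
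operator is zero by (H2), so $HC_k(C(\Sigma)_p)=0$ for $k>2n$. The same then holds for
$F_{-1}$ by completeness, and for $C(A)/F_0$ by taking the union. Hence
$HC_k(A)\cong HC_k(F_0)\cong HC_k(C(\Sigma)_0)$ for $k>2n+1$. By (H1),
$HP_*(A)\cong HP_*(C(\Sigma)_0)$.

The rest is the Pimsner--Voiculescu sequence of $\Sigma=\Sigma^0\rtimes\Z$, cf.\
\textsc{Nest} \cite{Nes}. Consider the cyclic module
\[
 \widetilde C_k=\bigoplus_{i_0,\dots,i_k\in\Z}\Sigma^{i_0-i_1}\otimes\Sigma^{i_1-i_2}\otimes\dots\otimes\Sigma^{i_k-i_0},
\]
and let $\gamma$ add $1$ to all labels $i_j$. Then $1-\gamma$ is injective with
cokernel $C(\Sigma)_0$. Write the $j$-th tensor factor as
$\Lambda^{i_j}c_j\Lambda^{-i_{j+1}}$ with $c_j\in\Sigma^0$ and $i_{k+1}=i_0$. This
identifies $\widetilde C$ with the degreewise tensor product of $C(\Sigma^0)$ and the
chains of the contractible simplicial set $\Z^{\bullet+1}$. So forgetting the labels
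is a quasi--isomorphism $\widetilde C\to C(\Sigma^0)$. It carries $\gamma$ to the
automorphism $c\mapsto\Lambda^{-1}c\Lambda$, which is joined to the identity by
$c\mapsto\Lambda^{-t}c\Lambda^t$. By (H3), $1-\gamma$ vanishes on $HP$, and the long
exact sequence gives the second claim.
\end{proof}

\subsection{Scaling the bracket}
For $s\in\R$ let $\Sigma^0_s$ be the algebra of symbols of order zero for the bracket
$s[\cdot,\cdot]$ on $\g$. Let $\Sigma^0_\R$ be the algebra belonging to the
resulting bundle over $M\times\R$, and let $\mathrm{ev}_s:\Sigma_\R^0\to\Sigma^0_s$ be the
evaluation. The algebra $\Sigma_0^0$ is $C^\infty(Z)$ with the pointwise product.

For $\sigma>0$, scalar multiplication by $\sigma$ is an isomorphism from
$(\g,\sigma s[\cdot,\cdot])$ to $(\g,s[\cdot,\cdot])$. Hence
$\Sigma^0_s\cong\Sigma^0$ for $s>0$, and
\[
 (\kappa_\sigma u)(s,\xi)=u(\sigma s,\sigma\xi)
\]
is a group of automorphisms of $\Sigma^0_\R$.

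\begin{lemma}\label{l:ev0}
The map $\mathrm{ev}_0$ is an isomorphism on $HP$.
\end{lemma}

\begin{proof}
A $k$--chain of $\Sigma^0_\R$ is a smooth function of $(s_0,\dots,s_k)\in\R^{k+1}$
with values in $C^\infty(Z^{k+1})$. The chains which vanish to order $j$ at the
origin form a cyclic submodule $J^j$, and $J^1$ is the kernel of $\mathrm{ev}_0$.

The quotient $J^j/J^{j+1}$ is the part of degree $j$ of the cyclic module of the
polynomial algebra $\Sigma^0_0[s]$. For $j\ge1$ its periodic complex is acyclic, by
(H2) applied to $s\partial_s$. By Borel's Lemma $J^1/J^\infty$ is complete, so
$HP_*(J^1/J^\infty)=0$.

For $0<\sigma\le1$ and $\xi\in Z$ we have $\sigma\le|\sigma\xi|\le1$. The derivatives
of a homogeneous function are homogeneous. So the substitution
$\xi\mapsto\sigma\xi$ increases each seminorm on $\Sigma^0$ by at most a constant
times a power of $1/\sigma$. For $c\in J^\infty$ it follows that
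$\kappa_\sigma c=O(\sigma^N)$ for all $N$ as $\sigma\to0$. Therefore
$c\mapsto\int_0^1\kappa_\sigma c\,d\sigma/\sigma$ is an inverse, on $J^\infty$, of the
Lie derivative along the generator of $\kappa$. By (H2), $HP_*(J^\infty)=0$.
\end{proof}

\begin{lemma}\label{l:cocycles}
Consider a single graded Lie algebra $\g$ of dimension $n>1$. There are periodic
cyclic cocycles $\phi_s$ and $\phi_s'$ on $\Sigma^0_s$, with components of degree at
most $n+1$, which are jointly continuous in $s$ and in their arguments. For $s=0$,
$\phi_0$ is evaluation at a point of $Z$, and $\phi_0'$ is a non--zero multiple of
$\int_Zu_0\,du_1\wedge\dots\wedge du_{n-1}$.
\end{lemma}

\begin{proof}
Choose $\xi_0\in Z$ vanishing on $[\g,\g]$. For every $s$, evaluation at
$\delta_\lambda\xi_0$ is integration against a character of the group, so it is
multiplicative on $\tS_s^0$. Letting $\lambda\to\infty$ we see that
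$\phi_s(u)=u(\xi_0)$ is a character of $\Sigma^0_s$.

We obtain $\phi_s'$ as the boundary of \textsc{Connes}' cyclic cocycle associated
with a group cocycle \cite[III.1]{ConB}. For points $h_j$ of the group with bracket
$s[\cdot,\cdot]$ define simplices inductively by $[h_0]=h_0$ and
\[
 [h_0,\dots,h_k](t_1,\dots,t_k)=h_0\cdot t_1\bigl(h_0^{-1}\cdot[h_1,\dots,h_k](t_2,\dots,t_k)\bigr).
\]
Here $t_j\in[0,1]$, and $t_1$ acts by scalar multiplication. Let $V_s(h_0,\dots,h_n)$
be the antisymmetrization of the integral of the volume form of $\g$ over
$[h_0,\dots,h_n]$. It is left invariant, and it is a cocycle by Stokes' Theorem. Thus
\[
 c_s(g_1,\dots,g_n)=V_s(e,g_1,g_1g_2,\dots,g_1\cdots g_n)
\]
is a group cocycle, which vanishes if some $g_j=e$ or if $g_1\cdots g_n=e$. It is a
polynomial in $s$ and the $g_j$, it is homogeneous of degree $d$ under the
dilations, and $c_0=\det(g_1,\dots,g_n)/n!$.

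Regard $u_0,\dots,u_n\in\tS_s^0$ as distributions on the group. Let
$\Phi_s(u_0,\dots,u_n)$ be the push--forward of
$c_s(g_1,\dots,g_n)\,u_0(g_0)\cdots u_n(g_n)$ under multiplication. Multiplication by
a monomial of weight $j$ maps $\tS^0$ to $\tS^{-j}$. By Lemma \ref{l:prod}, applied
over $X=\R$, the map $\Phi_s$ takes values in $\tS^{-d}$ and is jointly continuous.
Its value lies in $\cS$ if one of its arguments does. Let $\psi_s(u_0,\dots,u_n)$ be
the constant term of
\[
 \int_{|\xi|\le\varrho}\Phi_s(u_0,\dots,u_n)(\xi)\,d\xi,\qquad\varrho\to\infty .
\]
This is a normalized cochain on $\tS^0_s$.

We claim that $b\psi_s$ and $B\psi_s$ vanish as soon as one argument lies in $\cS$. On
$\cS$ the integral over $\g^*$ is a constant times the value of the density at $e$.
This functional takes the same value on $u*v$ and $v*u$ if $u$ or $v$ lies in $\cS$.
So $b\psi_s$ is given by the same formula as $\psi_s$, with the coboundary of $c_s$
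in place of $c_s$, and hence it vanishes. Next, $c_s$ lies in the ideal generated by
the coordinates of $g_1\cdots g_n$. So $\Phi_s(1,u_1,\dots,u_n)$ vanishes at $e$, and
$B\psi_s$ vanishes too.

Consequently $(b+B)\psi_s$ descends to a cocycle $\phi_s'$ on
$\Sigma^0_s=\tS^0_s/\cS$. For $s=0$ the integrand is a non--zero multiple of
$u_0\,du_1\wedge\dots\wedge du_n$. Hence $b\psi_0=0$, and by Stokes' Theorem $B\psi_0$
has the stated form.
\end{proof}

\subsection{Proof of part 2 of Theorem \ref{t:A}}\label{ss:end}

\begin{theorem}\label{t:HP}
If $M$ is closed, then $HP_k(\Sigma^0)\cong\bigoplus_{j\in\Z}H^{k+2j}(S^*M)$.
\end{theorem}

\begin{proof}
By Connes' theorem the right hand side is $HP_k(\Sigma_0^0)$. If $n=1$, then the
bracket vanishes and there is nothing more to prove. Let $n>1$. By Lemma
\ref{l:ev0} it suffices to show that $\mathrm{ev}_s$ is an isomorphism on $HP$ for some
$s>0$.

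First replace $M$ by an open subset $V$ diffeomorphic to $\R^n$. By Theorem
\ref{t:HH} the Hochschild homology of $A|_V$ has total dimension $4$. By (H1) and
Lemma \ref{l:red},
\begin{equation}\label{eq:upper}
 \dim HP_0(\Sigma_s^0|_V)+\dim HP_1(\Sigma_s^0|_V)\le2,\qquad s>0.
\end{equation}
By Lemma \ref{l:ev0}, $HP_*(\Sigma^0_\R|_V)\cong H^*(S^{n-1})$ has a basis consisting
of two cycles. Pair their images under $\mathrm{ev}_s$ with the cocycles
$\phi_s,\phi_s'$ belonging to some point of $V$. The resulting $2\times2$ matrix is
continuous in $s$ and invertible at $s=0$. So for small $s>0$ the map $\mathrm{ev}_s$ is
injective on $HP_*(\Sigma^0_\R|_V)$, and by \eqref{eq:upper} it is bijective.

Next, the algebras $\Sigma^0_s$ and $\Sigma^0_\R$ have Mayer--Vietoris sequences for
open subsets of $M$. Indeed, write $C(V)$ for the cyclic module of either algebra
over $V$, and consider
\[
 0\to C(V_1\cup V_2)\to C(V_1)\oplus C(V_2)\to C(V_1\cap V_2)\to0 .
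\]
The $E^1$--terms of Lemma \ref{l:base} are spaces of sections of bundles, so by a
partition of unity they form a short exact sequence. Hence the total complex of
the displayed sequence is acyclic for $b$, and therefore also for the periodic
differential.

Finally, choose a finite cover of $M$ all of whose non--empty intersections are
diffeomorphic to $\R^n$. Choose $s>0$ small enough for each of these intersections.
Induction and the Five Lemma show that $\mathrm{ev}_s$ is an isomorphism over $M$.
\end{proof}

Theorem \ref{t:HP} and Lemma \ref{l:red} give the periodic cyclic homology of $A^0$
and of $A$. The total dimension of $HP_*(A)$ is that of $H^*(S^*M\times S^1)$, and by
Theorem \ref{t:HH} this is also the total dimension of $HH_*(A)$. The formula for
$HC_k(A)$ now follows from (H1). This completes the proof of Theorem \ref{t:A}.

\section{Extension to vector bundles}\label{s:VB}

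\begin{theorem}
Theorem \ref{t:A} remains true for operators acting on the sections of a complex
vector bundle $E\to M$ of positive rank.
\end{theorem}

\begin{proof}
As in \cite[Sec.\ 5.3]{LN}, write $E$ as the range of an idempotent
$e\in M_l(C^\infty(M))$, and choose finitely many $p_j,q_j\in M_l(C^\infty(M))$ with
$\sum p_jeq_j=1$. For each of our algebras and bimodules $S$, the version with
coefficients in $E$ is $eM_l(S)e$. The chain maps and homotopies which prove Morita
invariance \cite[Sec.\ 1.2, 2.2]{Lod} involve only finitely many insertions of, and
multiplications by, entries of $e$, $p_j$ and $q_j$. These have order zero, so the
maps and homotopies are filtered and extend to the completed complexes. In degree
zero, and without completion, they identify the traces on $\Psi^\Z$ with the traces
on $eM_l(\Psi^\Z)e$.
\end{proof}

\end{document}
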